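\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ov}{\overline}

\begin{document}

\title[A short proof of the expansion at Dirichlet-Neumann junctions]{A short proof of the asymptotic expansion\\ at Dirichlet-Neumann junctions\\ for planar elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\it Mathematics Subject Classification.} 35C20, 35J25, 35B60.\\
\indent {\it Keywords.} Dirichlet-Neumann junction, vanishing order, unique continuation, Fourier series.}


\begin{abstract}
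We give a short proof of the theorem of Fall, Felli, Ferrero and Niang on solutions of planar elliptic equations near a Dirichlet-Neumann junction. The leading term, the remainder estimate and unique continuation all come from one induction on Fourier coefficients, which requires only bounded potentials and a $C^{1,\delta}$ boundary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note is concerned with the behaviour of solutions to a planar elliptic equation at a boundary point which separates a Dirichlet condition from a condition of Neumann type. Its purpose is to prove by elementary means the expansion found by Fall, Felli, Ferrero and Niang \cite{FFFN}.

At interior points of a planar domain, unique continuation goes back to Carleman \cite{C}, and the existence of a leading harmonic term to Hartman and Wintner \cite{HW}. Expansions at corners for mixed problems were studied by Wigley \cite{W}. The junction was treated in \cite{FFFN} with the monotonicity method of Garofalo and Lin \cite{GL}, which has since been adapted to cracks in \cite{DF,FS}. For Robin conditions without a junction, Li \cite{Li} allowed rough potentials: he removes the boundary term with an exponential factor, reflects, and applies interior unique continuation theorems. Other planar boundary problems have recently been studied through conformal maps in \cite{V,LTY}.

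Let $\Omega\subset\R^2\simeq\C$ be a connected open set with Lipschitz boundary, and let $\Gamma_n,\Gamma_d$ be two open arcs of $\partial\Omega$ whose closures meet only at the origin. Given $f\in L^\infty(\Omega)$ and $g\in L^\infty(\Gamma_n)$, we consider the problem
\begin{equation}\label{eq:pb}
\begin{cases}
-\Delta u=f(x)u,&\text{in }\Omega,\\
\partial_\nu u=g(x)u,&\text{on }\Gamma_n,\\
u=0,&\text{on }\Gamma_d.
\end{cases}
\end{equation}
A \emph{weak solution} is a function $u\in H^1(\Omega)$ with null trace on $\Gamma_d$ such that
\[
\int_\Omega\nabla u\cdot\nabla v\,dx=\int_\Omega fuv\,dx+\int_{\Gamma_n}guv\,ds
\]
for every Lipschitz function $v$ which vanishes on $\Gamma_d$ and has compact support in $\Omega\cup\Gamma_n\cup\Gamma_d$. By density, weak solutions in the sense of \cite{FFFN} have this property. Our hypotheses on the domain are the following.
\begin{enumerate}[\rm (i)]
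\item Near $0$, $\Omega$ is of class $C^{m,\delta}$, with $m\in\{1,2\}$ and $\delta\in(0,1)$.
\item The inner normal at $0$ is $(0,1)$, and $\Gamma_n$ leaves $0$ in the direction $(1,0)$.
\end{enumerate}
The second one only fixes the axes. We write $\R^2_+=\{x_2>0\}$, $B_r=\{|x|<r\}$ and $B_r^+=B_r\cap\R^2_+$. For every integer $k\geq1$ we set
\[
\gamma_k=k-\tfrac12,\qquad F_k(re^{i\theta})=r^{\gamma_k}\cos(\gamma_k\theta),\quad r\geq0,\ \theta\in[0,\pi].
\]
The main result reads as follows.

\begin{Theorem}\label{t:main}
Assume {\rm(i)-(ii)}. There exist $r_0>0$ and a conformal map $\varphi:\ov{\Omega\cap B_{r_0}}\to\ov{\R^2_+}$ of class $C^m$, with $\varphi(0)=0$, which depend only on $\Omega$ and have the following property. For every nontrivial weak solution $u$ to \eqref{eq:pb} there are an integer $k_0\geq1$, $\beta\in\R\setminus\{0\}$, $r\in(0,r_0)$ and $C>0$ such that
\begin{equation}\label{eq:main}
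|u(x)-\beta F_{k_0}(\varphi(x))|\leq C|x|^{k_0},\quad\text{for every }x\in\Omega\cap\ov{B_r}.
\end{equation}
\end{Theorem}

\begin{Remark}
Theorem 1.1 of \cite{FFFN} is the case $m=2$, $g\in C^1(\ov{\Gamma_n})$, with the remainder $O(|x|^{\gamma_{k_0}+\varrho})$ for every $\varrho\in(0,1/2)$. Since $k_0=\gamma_{k_0}+\frac12$, it is contained in Theorem \ref{t:main}. Connectedness is implicit in \cite{FFFN}; without it, $u$ must be assumed nontrivial in the component adjacent to $0$.
\end{Remark}

As in \cite{FFFN}, the expansion yields a Hopf-type property and strong unique continuation from the junction.

\begin{Corollary}\label{c:main}
Assume {\rm(i)-(ii)} and let $u$ be a weak solution to \eqref{eq:pb}.
\begin{enumerate}[\rm (a)]
\item If $u\geq0$ and $u\not\equiv0$, then $k_0=1$ and $\beta>0$ in \eqref{eq:main}.
\item If $u(x)=O(|x|^N)$ as $x\to0$ for every $N\in\N$, then $u\equiv0$.
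\end{enumerate}
\end{Corollary}

It was asked in \cite{FFFN} whether unique continuation holds under weaker regularity assumptions on $\Omega$ and $g$; part (b) gives a positive answer. The example in \cite[Section 8]{FFFN} shows that the expansion may fail if the boundary is only of class $C^1$.

The proof in \cite{FFFN} identifies the vanishing order through a Pohozaev identity, an Almgren monotonicity formula and a blow-up analysis. It then bounds the remainder through H\"older estimates, a second blow-up and a Liouville theorem. We replace all of this by one step (Lemma \ref{l:step}): a bound of order $|x|^N$ gives a bound of order $|x|^{N+1}$ \emph{with the same constant}, after a multiple of $F_{N+1}$ has been subtracted. If this multiple is nonzero, we have the expansion. If it vanishes for every $N$, the solution is zero. No regularity theory for \eqref{eq:pb} and no unique continuation theorem is quoted. Apart from basic facts on Sobolev spaces and Fourier series, we use only the Kellogg-Warschawski theorem, which is needed in \cite{FFFN} as well.

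Several ingredients are borrowed. The conformal reduction and the differential equations for the Fourier coefficients are in \cite{FFFN}, where the equations are used once the vanishing order is known. Raising the order one unit at a time, with estimates uniform in the order, is the scheme of \cite{HW}. Passing to a logarithmic variable and placing exponential weights in the gaps of the angular spectrum is an idea found in Lax \cite{Lax} and Agmon and Nirenberg \cite{AN}. Our contribution is to run the induction on the sum of the absolute values of the Fourier coefficients. This quantity controls the interior and the boundary potential terms at once, and the uniformity reduces to the identity $\sum_{j\in\Z}(j-\frac12)^{-2}=\pi^2$.

The note is organized in four more sections. Section \ref{sec:aux} moves the problem to a half-disc and states the corresponding result, Theorem \ref{t:aux}. Section \ref{sec:fourier} collects the estimates for the Fourier coefficients, and Section \ref{sec:induction} carries out the induction. Theorem \ref{t:main} and its corollary are deduced in Section \ref{sec:u}.

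\section{The auxiliary problem}\label{sec:aux}

By (i), there is a Jordan domain $\mathcal B\subset\Omega$ of class $C^{m,\delta}$ which coincides with $\Omega$ near $0$. The Kellogg-Warschawski theorem \cite[Theorems 3.5 and 3.6]{P} states that a conformal map of the unit disc onto a Jordan domain of class $C^{m,\delta}$ extends to a $C^m$ diffeomorphism between the closures. Let $\varphi$ be the inverse of such a map onto $\mathcal B$, followed by a M\"obius map of the disc onto $\R^2_+$ chosen so that $\varphi(0)=0$. Then $\varphi$ is a conformal $C^m$ diffeomorphism between neighborhoods of $0$ in $\ov\Omega$ and in $\ov{\R^2_+}$. This fixes the map $\varphi$ and the radius $r_0$ of Theorem \ref{t:main}.

By (ii) we have $\varphi'(0)>0$. Hence, for small $R>0$, the map $\Psi=\varphi^{-1}$ is defined on $\ov{B_R^+}$ and sends
\[
\Gamma_n^R:=(0,R)\times\{0\}\ \text{ into }\Gamma_n,\qquad \Gamma_d^R:=(-R,0)\times\{0\}\ \text{ into }\Gamma_d.
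\]
Since the Dirichlet integral is conformally invariant, $w=u\circ\Psi\in H^1(B_R^+)$ is a weak solution to
\begin{equation}\label{eq:aux}
\begin{cases}
-\Delta w=pw,&\text{in }B_R^+,\\
\partial_\nu w=qw,&\text{on }\Gamma_n^R,\\
w=0,&\text{on }\Gamma_d^R,
\end{cases}
\end{equation}
where $p=|\Psi'|^2\,f\circ\Psi$ and $q=|\Psi'|\,g\circ\Psi$ are bounded.

\begin{Theorem}\label{t:aux}
Let $p\in L^\infty(B_R^+)$, $q\in L^\infty(\Gamma_n^R)$, and let $w\in H^1(B_R^+)$ be a weak solution to \eqref{eq:aux}. After replacing $R$ with a smaller radius, $w$ is continuous on $\ov{B_R^+}\setminus\{0\}$, and either $w\equiv0$ in $B_R^+$, or there are an integer $k_0\geq1$, $\beta\neq0$ and $C>0$ such that
\begin{equation}\label{eq:exp}
|w(z)-\beta F_{k_0}(z)|\leq C|z|^{k_0},\quad\text{for every }z\in\ov{B_R^+}\setminus\{0\}.
\end{equation}
\end{Theorem}

The proof occupies the next two sections.

\section{Estimates for the Fourier coefficients}\label{sec:fourier}

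We begin with two bounds for an ordinary differential equation.

\begin{Lemma}\label{l:ode}
Let $\gamma>0$ and $h\in L^2(0,\infty)$. Let $c$ be a bounded continuous function on $[0,\infty)$ such that $-c''+\gamma^2c=h$ in the sense of distributions in $(0,\infty)$.
\begin{enumerate}[\rm (a)]
\item For all $t\geq0$ we have $|c(t)|\leq|c(0)|+\gamma^{-3/2}\|h\|_{L^2}$.
\item If $|h(t)|\leq Ke^{-\tau t}$ a.e., with $\tau>0$ and $\tau\neq\gamma$, then there is $b\in\R$ such that
\[
|c(t)-be^{-\gamma t}|\leq\frac{K}{|\gamma^2-\tau^2|}\,e^{-\tau t},\quad\text{for all }t\geq0.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
If $y$ is any bounded solution of the same equation, then $c-y=be^{-\gamma t}$ with $b=c(0)-y(0)$. So it is enough to exhibit a suitable $y$. The solution
\[
y(t)=\frac1{2\gamma}\int_0^\infty e^{-\gamma|t-s|}h(s)\,ds
\]
satisfies $|y|\leq\frac12\gamma^{-3/2}\|h\|_{L^2}$ by the Cauchy-Schwarz inequality, which gives (a). It also gives (b) when $\tau<\gamma$, because
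\[
\frac1{2\gamma}\int_{\R}e^{-\gamma|t-s|}e^{-\tau s}\,ds=\frac{e^{-\tau t}}{\gamma^2-\tau^2}.
\]
When $\tau>\gamma$, we take instead $y(t)=-\frac1\gamma\int_t^\infty\sinh(\gamma(s-t))h(s)\,ds$ and use
\[
\frac1\gamma\int_t^\infty\sinh(\gamma(s-t))e^{-\tau s}\,ds=\frac{e^{-\tau t}}{\tau^2-\gamma^2}.\qedhere
\]
\end{proof}

Recall that $\{\sqrt{2/\pi}\cos(\gamma_k\theta)\}_{k\geq1}$ and $\{\sqrt{2/\pi}\sin(\gamma_k\theta)\}_{k\geq1}$ are orthonormal bases of $L^2(0,\pi)$. For $w$ as in Theorem \ref{t:aux} and $t\geq0$, we define
\[
W(t,\theta)=w(Re^{-t+i\theta}),\qquad
c_k(t)=\frac2\pi\int_0^\pi W(t,\theta)\cos(\gamma_k\theta)\,d\theta,
\]
and
\[
M(t)=\sum_{k\geq1}|c_k(t)|.
\]

\begin{Lemma}\label{l:modes}
After replacing $R$ with a smaller radius, the functions $c_k$ are continuous on $[0,\infty)$ and
\begin{equation}\label{eq:modes}
-c_k''+\gamma_k^2c_k=h_k,\qquad\text{with }\ |h_k(t)|\leq\frac{e^{-t}}{4\pi^2}\,M(t)\ \text{ a.e.}
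\end{equation}
Moreover $M$ is bounded, and $W=\sum_kc_k(t)\cos(\gamma_k\theta)$ with uniform convergence on $[0,\infty)\times[0,\pi]$.
\end{Lemma}

\begin{proof}
By conformal invariance, $\nabla W\in L^2((0,\infty)\times(0,\pi))$. In particular $c_k'\in L^2(0,\infty)$, and we take the continuous representative of $c_k$. For a.e.\ $t$, the function $W(t,\cdot)$ belongs to $H^1(0,\pi)$ and vanishes at $\pi$, so an integration by parts gives
\begin{equation}\label{eq:parts}
\frac2\pi\int_0^\pi\partial_\theta W(t,\theta)\sin(\gamma_k\theta)\,d\theta=-\gamma_kc_k(t).
\end{equation}
By the Cauchy-Schwarz and Bessel inequalities,
\[
M(t)^2\leq\Big(\sum_k\gamma_k^{-2}\Big)\Big(\sum_k\gamma_k^2c_k(t)^2\Big)\leq\pi\int_0^\pi|\partial_\theta W(t,\theta)|^2\,d\theta.
\]
Thus $M\in L^2(0,\infty)$, and each $c_k$ lies in $H^1(0,\infty)$, hence is bounded. Furthermore, for a.e.\ $t$ the Fourier series of $W(t,\cdot)$ converges uniformly, and $|W(t,\theta)|\leq M(t)$ for all $\theta\in[0,\pi]$, endpoints included.

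We now test \eqref{eq:aux} with $\eta(t)\cos(\gamma_k\theta)$, where $\eta\in C_c^\infty(0,\infty)$. Using \eqref{eq:parts} and writing $r=Re^{-t}$, we obtain $-c_k''+\gamma_k^2c_k=h_k$ with
\[
h_k(t)=\frac2\pi\bigg(r^2\int_0^\pi p(re^{i\theta})W(t,\theta)\cos(\gamma_k\theta)\,d\theta+r\,q(r)W(t,0)\bigg).
\]
Therefore $|h_k(t)|\leq\big(2R^2\|p\|_{L^\infty}+R\|q\|_{L^\infty}\big)e^{-t}M(t)$. Decreasing $R$ amounts to a translation in $t$, and $M$ is finite a.e. We can thus choose $R$ so that \eqref{eq:modes} holds and $M(0)<\infty$.

Finally, $\|h_k\|_{L^2}\leq\|M\|_{L^2}$, so Lemma \ref{l:ode}(a) yields
\[
\sum_k\sup_{t\geq0}|c_k(t)|\leq M(0)+\|M\|_{L^2}\sum_k\gamma_k^{-3/2}<\infty.
\]
This proves the last two assertions.
\end{proof}

\section{Asymptotics for the auxiliary problem}\label{sec:induction}

We fix $R$ as in Lemma \ref{l:modes} and set $A=\sup_{t\geq0}M(t)<\infty$.

\begin{Lemma}\label{l:step}
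Let $N\geq0$ be an integer such that
\begin{equation}\label{eq:hyp}
M(t)\leq2Ae^{-Nt},\quad\text{for all }t\geq0.
\end{equation}
Then there is $b\in\R$ such that
\begin{equation}\label{eq:step}
|c_{N+1}(t)-be^{-\gamma_{N+1}t}|+\sum_{k\neq N+1}|c_k(t)|\leq2Ae^{-(N+1)t},\quad\text{for all }t\geq0.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\tau=N+1$. By \eqref{eq:modes} and \eqref{eq:hyp}, $|h_k(t)|\leq\frac{A}{2\pi^2}e^{-\tau t}$ for every $k$. Since $\tau$ is an integer,
\[
\sum_{k\geq1}\frac1{|\gamma_k^2-\tau^2|}\leq\sum_{k\geq1}\frac1{(\gamma_k-\tau)^2}\leq\sum_{j\in\Z}\frac1{(j-\frac12)^2}=\pi^2.
\]
Applying Lemma \ref{l:ode}(b) to each $c_k$ and summing, we find numbers $b_k$ such that
\begin{equation}\label{eq:sum}
\sum_{k\geq1}|c_k(t)-b_ke^{-\gamma_kt}|\leq\frac A2\,e^{-\tau t},\quad\text{for all }t\geq0.
\end{equation}
At $t=0$ this gives $\sum_k|b_k|\leq M(0)+\frac A2\leq\frac32A$.

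If $k\leq N$, then $\gamma_k<N$, whereas $b_ke^{-\gamma_kt}=O(e^{-Nt})$ by \eqref{eq:hyp} and \eqref{eq:sum}; hence $b_k=0$. If $k\geq N+2$, then $\gamma_k>\tau$. Consequently, with $b=b_{N+1}$, the left hand side of \eqref{eq:step} is at most
\[
\frac A2\,e^{-\tau t}+\sum_{k\geq N+2}|b_k|e^{-\gamma_kt}\leq2Ae^{-\tau t}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:aux}]
Continuity follows from the uniform convergence in Lemma \ref{l:modes}. Estimate \eqref{eq:hyp} holds for $N=0$. Whenever Lemma \ref{l:step} gives $b=0$, its conclusion is exactly \eqref{eq:hyp} with $N+1$ in place of $N$.

If this happens at every step, then \eqref{eq:hyp} holds for all $N$. Letting $N\to\infty$, we get $M(t)=0$ for every $t>0$, that is, $w\equiv0$ in $B_R^+$.

Otherwise \eqref{eq:step} holds for some $N$ with $b\neq0$. Setting $k_0=N+1$, we obtain
\[
|W(t,\theta)-be^{-\gamma_{k_0}t}\cos(\gamma_{k_0}\theta)|\leq2Ae^{-k_0t},\quad\text{for all }t\geq0,\ \theta\in[0,\pi].
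\]
This is \eqref{eq:exp} with $\beta=bR^{-\gamma_{k_0}}$ and $C=2AR^{-k_0}$.
\end{proof}

\section{Asymptotics for $u$}\label{sec:u}

It remains to exclude the alternative $w\equiv0$. The following fact is classical \cite{C,HW}; we include a proof because it follows quickly from Theorem \ref{t:aux}.

\begin{Lemma}\label{l:weak}
If a weak solution $u$ to \eqref{eq:pb} vanishes on a nonempty open subset of $\Omega$, then $u\equiv0$.
\end{Lemma}

\begin{proof}
Let $Z$ be the largest open subset of $\Omega$ on which $u=0$ a.e., and suppose that $Z\neq\Omega$. By connectedness, $\partial Z$ meets $\Omega$. Take a point of $Z$ close to $\partial Z\cap\Omega$ and the largest open disc $D\subset Z$ centered there. Then $\partial D$ contains a point $x_0\in\Omega\setminus Z$.

Let $\Phi$ be a M\"obius map of the lower half-plane onto $D$ with $\Phi(0)=x_0$. For small $R$, the function $w=u\circ\Phi\in H^1(B_R)$ vanishes in the lower half-disc and solves $-\Delta w=pw$ in $B_R$, with $p$ bounded. Hence $w$ has null trace on the whole diameter. Extending test functions by even reflection, we also see that $w$ solves \eqref{eq:aux} with $q=0$. Since $w=0$ on $\Gamma_n^R$, where $F_{k_0}(z)=|z|^{k_0-1/2}$, estimate \eqref{eq:exp} cannot hold with $\beta\neq0$. By Theorem \ref{t:aux}, $w$ then vanishes in a full disc around $0$. So $x_0\in Z$, a contradiction.
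\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We apply Theorem \ref{t:aux} to $w=u\circ\varphi^{-1}$, with $\varphi$ as in Section \ref{sec:aux}. As $u$ is nontrivial, Lemma \ref{l:weak} rules out $w\equiv0$, so \eqref{eq:exp} holds. For small $r$, the set $\Omega\cap\ov{B_r}$ is mapped by $\varphi$ into $B_R^+$, and $|\varphi(x)|\leq2\varphi'(0)|x|$ there. Taking $z=\varphi(x)$ in \eqref{eq:exp} gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
Let $u\not\equiv0$ and $\alpha=\varphi'(0)>0$. From \eqref{eq:main} and $\varphi(x)=\alpha x+o(|x|)$ we get
\[
\lim_{r\to0^+}r^{-\gamma_{k_0}}u(re^{i\theta})=\beta\alpha^{\gamma_{k_0}}\cos(\gamma_{k_0}\theta),\quad\text{for every }\theta\in(0,\pi).
\]
The right hand side is not identically zero, which proves (b). It is nonnegative on $(0,\pi)$ only if $k_0=1$ and $\beta>0$, which proves (a).
\end{proof}

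\end{document}
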